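# A short proof that Tate algebras are Frobenius intersection flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta, Epstein, Schwede and Tucker proved that Tate algebras of characteristic $p$ are Frobenius intersection flat, and deduced that reduced affinoid algebras have test elements. We prove the first statement in about a page, by computing the smallest submodule over the ground field whose extension contains a given power series. The computation works for every extension of non-Archimedean fields. We also deduce the existence of test elements directly, without quoting Sharp's theorem.

## 1. Introduction

A *non-Archimedean field* $k$ is a field that is complete for a nontrivial ultrametric absolute value. The Tate algebra $T_n(k)$ consists of the series $\sum a_\nu X^\nu$ in $n$ variables with $a_\nu\in k$ and $a_\nu\to0$. The norm of an element of $T_n(k)^r$ is the largest absolute value of its coefficients. All norms below are ultrametric. An *affinoid algebra* is a quotient of some $T_n(k)$.

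Given modules $U\subseteq L$ and $M$ over a ring $A$, write $UM$ for the image of $U\otimes_AM$ in $L\otimes_AM$. The module $M$ is *intersection flat* if

$$\Big(\bigcap_i U_i\Big)M=\bigcap_i\,(U_iM)\tag{1}$$

for every family of submodules $U_i$ of every finitely generated module $L$. This property passes to finite direct sums, since $U(M\oplus M')=UM\oplus UM'$. A reduced ring $S$ of characteristic $p$ is *Frobenius intersection flat* if the $S$-module $S^{1/p}\cong F_*S$ is intersection flat.

**Theorem A** (Datta–Epstein–Schwede–Tucker [DEST, Theorem A]). *For every non-Archimedean field $k$ of characteristic $p>0$, the ring $T_n(k)$ is Frobenius intersection flat. Every reduced affinoid $k$-algebra has a test element, and indeed a big test element.*

### Previous work

The proof in [DEST, §5] has four stages.

1. Hahn–Banach theorems and an approximation argument show that $T_n(k)\to T_n(\ell)$ has the Ohm–Rush trace property when $\ell$ has a dense $k$-subspace of countable dimension.
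2. The theory of intersection flat and Mittag-Leffler modules in [DET] converts this into intersection flatness. It also carries that property through a filtered colimit with pure transition maps, which gives the case $\ell=\widehat{\overline k}$.
3. Faithful flatness of ground field extension and a descent result from [DET] give the case of algebraic extensions, including $k^{1/p}$.
4. Test elements come from Sharp's theorem [Sh, Theorem 10.2], which is proved using modules over the Frobenius skew polynomial ring.

This is the simplest earlier proof that I know. Datta, Garzella and Tucker [DGT] adapt it to Berkovich's Tate algebras, and treat dagger algebras by descent. A more general statement was announced in [E]; to my knowledge it was withdrawn, and [DEST] does not use it.

### What is new

We replace stages 1–3 by one computation, Proposition 3. It gives the following theorem, which [DEST] obtains when $\ell/k$ is algebraic or of countable type, when $\ell=\widehat{\overline k}$, or when $k$ is spherically complete.

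**Theorem 1.** *For every extension $k\subseteq\ell$ of non-Archimedean fields, in any characteristic, $T_n(\ell)$ is an intersection flat $T_n(k)$-module.*

Stages 2 and 3 are needed in [DEST] because there may be no nonzero bounded functional $\ell\to k$, even for $\ell=k^{1/p}$ [DM]. We test membership with functionals on $T_n(k)^r/U$ instead, and these always exist. The proof therefore needs no Hahn–Banach extension theorem, trace ideals, Mittag-Leffler modules, colimits, descent, or even flatness.

Like [DEST], we use almost orthogonal bases, closedness of submodules, the countability of the coefficients of a series, and the factorization of Frobenius through $T_n(k^{1/p})$. Expanding in a basis of one factor is a classical device for completed tensor products; compare [Gr].

Section 3 replaces stage 4 by a short direct argument. A reader content to quote Sharp, as [DEST] does, needs only Section 2. Section 4 recovers the refinements of Theorem A given in [DEST].

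### Results quoted

Section 2 uses two textbook facts.

* **(F1)** Finite-dimensional subspaces of a normed $k$-space are closed [BGR, §2.3.3].
* **(F2)** For any non-Archimedean field $K$, every submodule of $T_n(K)^r$ is closed [BGR, §§3.7.2, 5.2.6].

Section 3 also uses two classical theorems, as does [DEST].

* **(F3)** The Frobenius map of a regular ring is flat [Ku].
* **(F4)** The ring $T_n(k)$ is regular [Bo, §2.2] and excellent [Ki]. For Theorem A, excellence serves only to show that affinoid algebras have open regular locus.

No result of [DEST], [DET] or [Sh] is used.

## 2. Intersection flatness

The following lemma is standard (see [vR, Chapter 3]). We include its proof.

**Lemma 2.** *A normed $k$-space $W$ of at most countable dimension has a basis $e_1,e_2,\dots$ such that*

$$\Big\|\sum_j a_je_j\Big\|\ \ge\ \tfrac12\max_j\|a_je_j\|\tag{2}$$

*for all finite sums with $a_j\in k$. In particular, the coordinate functionals $\lambda_j\colon W\to k$ are bounded.*

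*Proof.* Take any basis $w_1,w_2,\dots$, and let $W_j$ be the span of its first $j$ members. Fix $t_j\in(0,1)$ with $\prod_j t_j\ge\frac12$. By (F1), the distance $\delta_j$ from $w_j$ to $W_{j-1}$ is positive. Choose $e_j\in w_j+W_{j-1}$ with $t_j\|e_j\|\le\delta_j$.

For $w\in W_{j-1}$ and $a\in k$ we then have $\|w+ae_j\|\ge t_j\|ae_j\|$. By the ultrametric inequality, also $\|w+ae_j\|\ge t_j\|w\|$. Induction on $m$ gives $\|\sum_{j\le m}a_je_j\|\ge t_1\cdots t_m\max_{j\le m}\|a_je_j\|$. ∎

Fix an extension $k\subseteq \ell$ of non-Archimedean fields, and put $A=T_n(k)$ and $B=T_n(\ell)$. For a submodule $U\subseteq A^r$, the module $UB$ is the $B$-submodule of $B^r$ generated by $U$.

Let $f\in B^r$. Choose a $k$-subspace $W\subseteq\ell$ of at most countable dimension containing the coefficients of $f$, for example their span. Take $e_j$ and $\lambda_j$ as in Lemma 2, and let $f_j$ be the result of applying $\lambda_j$ to every coefficient of $f$. Since $\lambda_j$ is bounded, $f_j\in A^r$.

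**Proposition 3.** *For every submodule $U\subseteq A^r$,*

$$f\in UB\iff f_j\in U\ \text{ for all } j.$$

*Proof.* We first check that

$$f=\sum_j e_jf_j\quad\text{in } B^r.\tag{3}$$

If $w$ is a coefficient of $f$, the corresponding coefficient of $f-\sum_{j\le m}e_jf_j$ is $\sum_{j>m}\lambda_j(w)e_j$. This vanishes for large $m$, and by (2) it always has absolute value at most $2|w|$. Since the coefficients of $f$ tend to $0$, (3) follows.

If all $f_j$ lie in $U$, then $f\in UB$ by (3), because $UB$ is closed.

Conversely, suppose that $f_i\notin U$ for some $i$. Since $U$ is closed, $A^r/U$ is a normed space. Call $v\in A^r$ a *monomial* if it is $X^\nu$ times a standard basis vector. The images of $f_i$ and of the monomials span a dense subspace of $A^r/U$ of at most countable dimension. By Lemma 2, some bounded functional on this subspace is nonzero at the image of $f_i$. Extending it by continuity and composing with the quotient map gives a bounded $k$-linear map

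$$\mu\colon A^r\to k,\qquad \mu(U)=0,\quad \mu(f_i)\neq0 .$$

The values of $\mu$ on the monomials $v$ are bounded. So the formula $\mu(\sum_v b_vv)=\sum_v b_v\,\mu(v)$ extends $\mu$ to a bounded $\ell$-linear map $B^r\to\ell$. For $u\in U$ and $b=\sum b_\nu X^\nu\in B$ we have $\mu(bu)=\sum b_\nu\,\mu(X^\nu u)=0$. Thus $\mu(UB)=0$. On the other hand, (3) and (2) give

$$|\mu(f)|=\lim_{m\to\infty}\Big|\sum_{j\le m}\mu(f_j)e_j\Big|\ \ge\ \tfrac12|\mu(f_i)e_i|>0 .$$

Hence $f\notin UB$. ∎

**Proof of Theorem 1.** The $f_j$ do not depend on $U$, so Proposition 3 gives (1) for $L=A^r$. If $L=A^r/N$, then $L\otimes_AB=B^r/NB$, and a submodule $U/N$ of $L$ extends to $UB/NB$. So (1) for $L$ follows from (1) for $A^r$. ∎

**Proof of the first assertion of Theorem A.** Take $\ell=k^{1/p}$, which is complete for $|a^{1/p}|=|a|^{1/p}$. The ring $A^{1/p}$ consists of the series $\sum b_\nu X^{\nu/p}$ with $b_\nu\in\ell$ and $b_\nu\to0$. Sorting the exponents $\nu$ modulo $p$ gives

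$$A^{1/p}=\bigoplus_{0\le\alpha_1,\dots,\alpha_n<p}B\,X^{\alpha/p}\ \cong\ B^{\oplus p^n}.$$

This $A$-module is intersection flat by Theorem 1. ∎

## 3. Test elements

Let $R$ be a Noetherian ring of characteristic $p$, and let $R^\circ$ be the complement of the union of its minimal primes. The letters $q,q_0,Q$ denote powers of $p$. For an $R$-module $M$, let $F_R^qM$ be its base change along $a\mapsto a^q$. For $x\in M$, write $x^q=1\otimes x\in F_R^qM$. Thus $(ax)^q=a^qx^q$ and $(x^Q)^q=x^{Qq}$.

The tight closure $0_M^*$ consists of those $x\in M$ for which some $d\in R^\circ$ satisfies $dx^q=0$ for all large $q$. An element $c\in R^\circ$ is a *big test element* if $cx^q=0$ for all modules $M$, all $x\in0^*_M$ and all $q$. For a *test element*, one requires this only for finitely generated $M$. Since $x\in 0_M^*$ implies $x^q\in0^*_{F^q_RM}$, it suffices to check $q=1$.

The next proposition contains the case of Sharp's theorem that [DEST] uses. I do not claim its statement as new: a version assuming only the condition on ideals is also announced in [DEST]. The proof follows Hochster and Huneke's argument for $F$-finite rings [HH]. Their linear maps are replaced by Frobenius roots [BMS] of Fedder's colon ideals [Fe].

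**Proposition 4.** *Let $S$ be a regular ring of characteristic $p$ in which $(\bigcap J_i)^{[p]}=\bigcap J_i^{[p]}$ for every family of ideals. Let $R=S/I$, and let $c\in R^\circ$ be such that $R_c$ is regular. Then a power of $c$ is a big test element.*

*Proof.* By iteration, $J\mapsto J^{[q]}$ commutes with intersections. So for $d\in S$ there is a smallest ideal $J_q(d)$ of $S$ with

$$d\,(I^{[q]}:I)\subseteq J_q(d)^{[q]} .$$

These ideals have two properties.

**(a)** *If $x$ is an element of an $R$-module $M$ and $dx^q=0$ in $F^q_RM$, then $J_q(d)\,x=0$.*

Put $G=F_S^qM$. Then $F_R^qM=G/IG$ and $I^{[q]}G=0$. Hence $d(I^{[q]}:I)$ kills $1\otimes x\in G$. By (F3), the annihilator of this element is $(\operatorname{ann}_Sx)^{[q]}$. Therefore $J_q(d)\subseteq\operatorname{ann}_Sx$.

**(b)** *If $P$ is a prime of $S$ containing $I+J_q(d)$ and $R_P$ is regular, then $d\in P^{[q]}R_P$.*

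Choose a regular system of parameters $t_1,\dots,t_s$ of $S_P$ with $IS_P=(t_1,\dots,t_h)$. The element $u=(t_1\cdots t_h)^{q-1}$ lies in $(I^{[q]}:I)S_P$, so $du\in P^{[q]}S_P$. Since the $t_i$ form a regular sequence,

$$d\in(t_1^q,\dots,t_s^q):u=(t_1,\dots,t_h,t_{h+1}^q,\dots,t_s^q)=(I+P^{[q]})S_P .$$

This proves (b).

By (b) with $d=1$, every prime of $R$ containing $J_p(1)R$ contains $c$. Replace $c$ by a power so that $c\in J_p(1)R$. We show that $c^3$ is a big test element.

Let $y$ be an element of any $R$-module. If $c^2y^p=0$, then $(cy)^p=0$, so $c^2y=0$ by (a). Iterating, we get for every $Q$

$$c^2y^Q=0\ \Longrightarrow\ c^2y=0.\tag{4}$$

Now let $x\in0_M^*$. Choose $q_0$, and $d\in S$ with image in $R^\circ$, such that $dx^q=0$ for all $q\ge q_0$. The image of $d$ in each local ring $R_P$ is nonzero. By Krull's intersection theorem, it lies outside $P^{[q]}R_P$ for large $q$. So (b) shows that every prime of $R$ containing $\sum_{q\ge q_0}J_q(d)R$ contains $c$. Hence this sum contains some power $c^m$.

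Take $Q\ge m$. Since $d(x^Q)^q=0$ for all $q\ge q_0$, property (a) gives $c^mx^Q=0$. Thus $(cx)^Q=0$, and (4) gives $c^3x=0$. ∎

**Proof of the second assertion of Theorem A.** Let $R=T_n(k)/I$ be reduced. Its regular locus is open by (F4) and contains the minimal primes. Prime avoidance gives $c\in R^\circ$ with $R_c$ regular. For $S=T_n(k)$, the intersection hypothesis of Proposition 4 is (1) with $L=S$ and $M=S^{1/p}$, which was proved in Section 2. So a power of $c$ is a big test element. ∎

## 4. The refinements of Theorem A

The proof of Theorem A is complete. We now check that the same argument gives the refinements in [DEST]. Keep $A=T_n(k)$ and $B=T_n(\ell)$. In 4.1 and 4.2, $k$ has characteristic $p$, $\ell=k^{1/p}$, and $Y=(Y_1,\dots,Y_m)$.

**4.1. Algebras essentially of finite type.** Put $M=A^{1/p}$. Then (1) holds for every $A$-module $L$, finitely generated or not. Indeed, any $z\in L\otimes_AM$ equals $(\varphi\otimes1)(f)$ for some $\varphi\colon A^r\to L$ and $f\in M^r$. Since $M$ is flat, $z\in UM$ if and only if $f\in\varphi^{-1}(U)M$, and preimages commute with intersections.

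Consequently $S\otimes_AM$ is intersection flat over $S$ for every $A$-algebra $S$. If $S$ is a localization of $A[Y]$, then $S^{1/p}\cong(S\otimes_AM)^{\oplus p^m}$, so $S$ is Frobenius intersection flat.

Proposition 4 therefore applies to every $R$ essentially of finite type over $A$: each $c\in R^\circ$ with $R_c$ regular has a power that is a big test element. By (F4), such a $c$ exists whenever $R$ is regular in codimension $0$.

**4.2. Power series and completions.** Put $A'=A[[Y]]$ and $B'=B[[Y]]$. An element $f\in B'^r$ still has countably many coefficients in $\ell$, so we can define $f_j\in A'^r$ as before. Let $U\subseteq A'^r$ be a submodule. Proposition 3, applied in the finite free $A$-module $(A'/(Y)^N)^r$, gives

$$f\in UB'+(Y)^NB'^r\iff f_j\in U+(Y)^NA'^r\ \text{ for all }j.$$

Intersecting over $N$ and using Krull's theorem, we obtain Proposition 3 for $A'\subseteq B'$. As $A'^{1/p}$ is finite free over $B'$, the ring $A'$ is Frobenius intersection flat.

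Let $R$ be affinoid and regular in codimension $0$, and choose $c\in R^\circ$ with $R_c$ regular. Any ideal-adic completion $\widehat R$ is a quotient of a ring of the form $A'$. The map $R\to\widehat R$ is flat with regular fibers because $R$ is excellent [St, Tag 0AH2]. Hence $c\in\widehat R^{\,\circ}$ and $\widehat R_c$ is regular. By Proposition 4, $\widehat R$ has a big test element.

**4.3. The trace property** ([DEST, Theorem D]). Let $f\in B$. If $\ell$ has a dense $k$-subspace of countable dimension, choose $W$ to contain it and extend each $\lambda_j$ to $\ell$ by continuity. If $k$ is spherically complete, each $\lambda_j$ extends to a bounded functional on $\ell$ by the Hahn–Banach theorem [vR, Theorem 4.8].

In either case, applying $\lambda_j$ to coefficients is an $A$-linear map $B\to A$ that sends $f$ to $f_j$. Proposition 3 then gives

$$f\in\{\varphi(f):\varphi\in\operatorname{Hom}_A(B,A)\}\cdot B,$$

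which is the Ohm–Rush trace property. It passes to finite direct sums, and hence to $A^{1/p}$ when $\ell=k^{1/p}$.

## References

[BGR] S. Bosch, U. Güntzer, R. Remmert, *Non-Archimedean Analysis*, Grundlehren Math. Wiss. 261, Springer, 1984.

[BMS] M. Blickle, M. Mustaţă, K. E. Smith, *Discreteness and rationality of F-thresholds*, Michigan Math. J. 57 (2008).

[Bo] S. Bosch, *Lectures on Formal and Rigid Geometry*, Lecture Notes in Math. 2105, Springer, 2014.

[DEST] R. Datta, N. Epstein, K. Schwede, K. Tucker, *Variants on Frobenius intersection flatness and applications to Tate algebras*, arXiv:2504.06444.

[DET] R. Datta, N. Epstein, K. Tucker, *Mittag-Leffler modules and variants on intersection flatness*, arXiv preprint, first version 2023.

[DGT] R. Datta, J. J. Garzella, K. Tucker, *F-intersection flatness of dagger and Berkovich Tate algebras*, arXiv:2511.00753.

[DM] R. Datta, T. Murayama, *Tate algebras and Frobenius non-splitting of excellent regular rings*, J. Eur. Math. Soc. 25 (2023).

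[E] N. Epstein, *Test elements, excellent rings, and content functions*, arXiv:2103.06452.

[Fe] R. Fedder, *F-purity and rational singularity*, Trans. Amer. Math. Soc. 278 (1983).

[Gr] L. Gruson, *Théorie de Fredholm p-adique*, Bull. Soc. Math. France 94 (1966).

[HH] M. Hochster, C. Huneke, *Tight closure and strong F-regularity*, Mém. Soc. Math. France 38 (1989).

[Ki] R. Kiehl, *Ausgezeichnete Ringe in der nichtarchimedischen analytischen Geometrie*, J. Reine Angew. Math. 234 (1969).

[Ku] E. Kunz, *Characterizations of regular local rings of characteristic p*, Amer. J. Math. 91 (1969).

[Sh] R. Y. Sharp, *Big tight closure test elements for some non-reduced excellent rings*, J. Algebra 349 (2012); arXiv:1108.1660.

[St] The Stacks Project, stacks.math.columbia.edu.

[vR] A. C. M. van Rooij, *Non-Archimedean Functional Analysis*, Marcel Dekker, 1978.
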